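\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\as}{\alpha_s}
\newcommand{\sla}{\slashed}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\title{Constraints on the gluon PDF from spin-singlet top quark pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Determinations of the gluon PDF from top quark pairs need the quark
PDFs as input, and can absorb new physics into the large-$x$ gluon. We show that
both problems disappear at leading order if the pair is projected onto total spin
zero. The projected $q\bar q\to t\bar t$ amplitude vanishes at every loop order,
in any theory that conserves CP and light-quark chirality. We compute the quark
channels at NLO in closed form for any top velocity, and prove that the projected
$q\bar q$ rate is at most $\as/3\pi$ times the Born $q\bar q$ rate, for any
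non-negative PDFs. Next, we give an explicit leading-order formula for the gluon
that holds for arbitrary quark PDFs, for arbitrary CP-even coefficients of the
dimension-six operators of top pair production, and in the presence of scalar,
vector or graviton resonances. Finally, we bound the NLO effect of four-quark
operators in the $q\bar q$ channel, and express gluon-initiated resonance cross
sections through the projected rate. The results are analytic, and no PDF fit is
performed.}

\begin{document}
\maketitle

\section{Introduction}

Top quark pair production is one of the main sources of information on the gluon
PDF at large $x$. Czakon, Mangano, Mitov and Rojo~\cite{CMMR} included the total
cross section in a NNLO PDF analysis. They found that it lowers the gluon
uncertainty by up to 20\%, which sharpens predictions for gravitons and for the
high-mass $t\bar t$ tail. Later analyses added differential
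distributions~\cite{CHMNR,NNPDF40} and, in simulation, unbinned
events~\cite{Barrue}.

These determinations share two limitations. The first is that quarks contribute
at leading order (LO). Their share of the cross section is 9--17\% at the LHC and
86\% at the Tevatron~\cite{CMMR}, and it grows in the high-mass tail. The quark
PDFs must therefore come from other data, as they do in Ref.~\cite{Barrue}. The
second is that the data used to fix the gluon may contain the new physics that
one wants to look for. In the HL-LHC closure test of Ref.~\cite{Cole}, a heavy
coloron changes the spectrum by 20--30\% above 2~TeV, and the fitted gluon mimics
the signal. The remedies considered there are to drop the high-mass data, or to
fit a chosen set of Wilson coefficients together with the PDFs, as in
Ref.~\cite{Kassabov}.

In this work we remove both limitations at LO, at all invariant masses, by
changing the observable. We use the cross section $\sigma_S$ for pairs of total
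spin zero. It can be measured by weighting dilepton events with a linear function
of the cosine of one angle. Table~\ref{tab:summary} compares it with the usual
cross section.

\begin{table}[h]
\centering\small
\begin{tabular}{l|c|l}
\hline
Contribution & Summed over spins & Spin singlet\\
\hline\hline
$q\bar q\to t\bar t$ & LO & zero at every loop order\\
$q\bar q\to t\bar tg$ & NLO & at most $\as/3\pi$ of the Born $q\bar q$ rate\\
$qg\to t\bar tq$ & NLO & NLO, one universal function\\
Four-quark operators & LO & zero at LO\\
Scalar, vector, graviton exchange & LO & zero at LO\\
$O_G$, $O_{\varphi G}$ & LO & zero at LO\\
Chromomagnetic moment & LO & LO, eliminated by Eq.~(\ref{eq:inv})\\
\hline
\end{tabular}
\caption{How the quark PDFs and new physics enter top pair production.}
\label{tab:summary}
\end{table}

Several ingredients are known. Quark annihilation gives a pure spin triplet at
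Born level, and the NLO correction to this statement was computed numerically in
Ref.~\cite{BBS}. That spin correlations are sensitive to the mixture of quarks and
gluons goes back to Bernreuther, Brandenburg, Si and Uwer~\cite{BBSU}. The Born
singlet rate follows from the known spin density matrices~\cite{BBSU,Afik,Han},
and the tree-level effect of individual operators on these matrices is given in
Refs.~\cite{BHS,Aoude}. At zero velocity, the NLO quark channels are those of
${}^1S_0$ quarkonium production~\cite{KM,Petrelli,Kiyo}. Our CP argument is the
textbook one for fermion--antifermion states, applied with colour. To our
knowledge, the extraction of the gluon in Eq.~(\ref{eq:inv}), the extension of the
NLO functions to all velocities, and the bounds on quark and four-quark
contributions are new.

The paper is organized as follows. Sect.~\ref{sec:settings} defines the observable
and lists our assumptions. In Sect.~\ref{sec:sm} we derive the singlet cross
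section and its dependence on the quark PDFs. In Sect.~\ref{sec:gluon} we extract
the gluon in the presence of new physics and apply the result to resonance
production. Sect.~\ref{sec:exp} discusses the measurement.

\section{Settings}
\label{sec:settings}

We use collinear factorization, with massless light quarks and on-shell top quarks
of mass $m$ and momenta $p$ and $\bar p$. We define $P=p+\bar p$,
$\Delta=p-\bar p$, $M^2=P^2$ and
\begin{equation}
\rho=\frac{4m^2}{M^2},\qquad \beta=\sqrt{1-\rho},\qquad
L=\ln\frac{1+\beta}{1-\beta},\qquad \tau=\frac{M^2}{S},\qquad z=\frac{M^2}{\hat s},
\end{equation}
where $S$ and $\hat s$ are the squared hadronic and partonic energies. The
remaining ingredients are the following.

\begin{itemize}
\item The observable.

Spins are defined in the top and antitop rest frames, reached from the pair frame
by boosts without rotation. The singlet projector is
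$(1-\vec\sigma_t\cdot\vec\sigma_{\bar t})/4$, and it is infrared safe~\cite{BBSU}.
Let $\varphi$ be the angle between the two charged leptons, each measured in the
rest frame of its parent. For Standard Model decays, which we assume,
$\cos\varphi$ is distributed as $(1-D\cos\varphi)/2$, with
$D=\langle\vec\sigma_t\cdot\vec\sigma_{\bar t}\rangle/3$ for unit analysing
power~\cite{BBSU}. In any bin of the $t\bar t$ kinematics,
\begin{equation}
\sigma_S=\sigma\,\frac{1-3D}{4}=\sigma\,\Big\langle\frac{1+9\cos\varphi}{4}\Big\rangle .
\label{eq:def}
\end{equation}
The NLO~\cite{BBSU} and NNLO~\cite{Behring,CMP} calculations that keep top spins
apply to this observable, so it can be used in a NNLO fit.

\item Parton luminosities.

We write $\cL_{ab}(\tau)=\tau\int_\tau^1(dx/x)f_a(x)f_b(\tau/x)$. In
$\cL_{q\bar q}$ and $\cL_{qg}$ we sum over flavours and over the two assignments
of partons to beams, and $\cL_{qg}$ includes antiquarks. Our inequalities assume
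non-negative luminosities.

\item New physics.

We assume CP invariance and allow the dimension-six operators of
Ref.~\cite{Aoude}. These are fourteen four-quark operators, each a product of
vector or axial currents, the triple-gluon operator $O_G$, the Higgs--gluon
operator $O_{\varphi G}$, and a chromomagnetic moment $\kappa$. We also allow
$s$-channel resonances of any mass, width and colour that couple to the top as a
scalar, as a vector or through the energy--momentum tensor. Vectors produced from
quarks may have axial couplings as well.

\item Input parameters.

As in Ref.~\cite{CMMR}, $m$ and $\as=g^2/4\pi$ are external inputs. For numerical
values we take $m=172.5$~GeV and $\as=0.108$.
\end{itemize}

\section{The singlet cross section: amplitudes, quark channels and bounds}
\label{sec:sm}

In the pair frame, $\bar u(p)\gamma_5v(\bar p)$ is proportional to the singlet
wave function, and its square summed over spins is $2M^2$. Up to a phase, the
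singlet component of an amplitude $\bar u\,\Gamma v$ is therefore
$\cT[\Gamma]/\sqrt{2M^2}$, where
\begin{equation}
\cT[\Gamma]={\rm Tr}\big[(\sla p+m)\,\Gamma\,(\sla{\bar p}-m)\gamma_5\big].
\end{equation}
Let $[abcd]={\rm Tr}[\sla a\sla b\sla c\sla d\gamma_5]$, which is four times the
Levi-Civita contraction $\epsilon(a,b,c,d)$ up to a phase. Then
\begin{equation}
\cT[1]=\cT[\sla a]=0,\qquad \cT[\sla a\sla b]=[a\,b\,p\,P],\qquad
\cT[\sla a\sla b\sla c]=m\,[a\,b\,c\,P],
\label{eq:traces}
\end{equation}
and, if $\Gamma$ is a product of an odd number of $\gamma^\mu$ matrices,
\begin{equation}
\cT[\Gamma\gamma_5]=-m\,{\rm Tr}[\Gamma\sla P].
\label{eq:axtrace}
\end{equation}
A diagram thus gives no singlet if its top line has a single vertex $1$,
$\gamma^\mu$ or $\sigma^{\mu\nu}P_\nu$, multiplied by any function of the momenta.
A single axial vertex gives $-4mP^\mu$, which vanishes against the current of a
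massless quark pair of momentum $P$.

\subsection{Absence of quark annihilation at every loop order}
\label{sec:cp}

Consider $q\bar q\to t\bar t$ in a theory that conserves CP and the chirality of
the light quark. Loop amplitudes are defined with an infrared regulator that
respects these symmetries. In QCD, dimensional regularization with
four-dimensional external states does so. We claim that the singlet amplitude is
zero at all energies and angles.

Work in the centre-of-mass frame, with spins $s,s'$ quantized along a common axis
and colours $i,j$. On a fermion--antifermion state,
\begin{align}
CP\,\big|f(\vec k,s,i)\,\bar f(-\vec k,s',j)\big\rangle
&=-\big|\bar f(-\vec k,s,i)\,f(\vec k,s',j)\big\rangle\nonumber\\
&=\big|f(\vec k,s',j)\,\bar f(-\vec k,s,i)\big\rangle .
\end{align}
The first sign comes from the opposite intrinsic parities and the second from
Fermi statistics. So CP keeps the momenta, exchanges the spins, and transposes the
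colour wave function $c_{ij}$.

By chirality, the quark and antiquark annihilate only with opposite helicities.
Their spins are then parallel, and the state is even under spin exchange. The
singlet is odd. Regard the singlet amplitude as a linear map $A$ from initial to
final colour wave functions. CP invariance requires
\begin{equation}
A(c)=-A(c^T)^T .
\end{equation}
Colour conservation requires $A(c)=A_1\,{\rm tr}(c)\,\mathbf 1+A_8\,c$, which
commutes with transposition. Hence $A=-A=0$, as claimed.

This covers QCD loops and CP-even new physics in any channel and at any operator
dimension. In the factorization formula for $z\to1$~\cite{KS,Ahrens}, a hard
matrix made of $2\to2$ amplitudes multiplies a soft matrix that does not depend on
spin. All $\delta(1-z)$ and plus-distribution terms in the singlet $q\bar q$
channel therefore vanish as well.

\subsection{Gluon fusion}

We now attach two vectors to the top line, with incoming momenta $k_{1,2}$,
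polarizations $e_{1,2}$ and colours $a,b$. The first is an on-shell gluon. The
second is either a gluon or a conserved quark current, so $e_i\cdot k_i=0$ in both
cases. By Eq.~(\ref{eq:traces}) only two diagrams contribute. The Dirac equation
brings their sum to the form $\bar u\,\Gamma v$ with
\begin{equation}
\Gamma=-g^2\left[T^aT^b\,\frac{(2p\cdot e_1+\sla k_1\sla e_1)\sla e_2}{D_1}
+T^bT^a\,\frac{\sla e_2(\sla k_1\sla e_1-2\bar p\cdot e_1)}{D_2}\right].
\label{eq:two}
\end{equation}
Let $\theta$ be the angle between the top and gluon 1 in the pair frame, and put
$y=\beta\cos\theta$. For any $k_2^2$,
\begin{equation}
D_1=-2p\cdot k_1=-k_1\!\cdot k_2\,(1-y),\qquad
D_2=-2\bar p\cdot k_1=-k_1\!\cdot k_2\,(1+y).
\end{equation}
Both numerators have trace $mE$, where $E=[e_1e_2k_1k_2]$. The singlet amplitude
is then
\begin{equation}
A_S=\frac{g^2m}{\sqrt{2M^2}}\;\frac{E}{k_1\cdot k_2}\;\cC,\qquad
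\cC=\frac{T^aT^b}{1-y}+\frac{T^bT^a}{1+y}.
\label{eq:master}
\end{equation}
The direction of the top appears only in $\cC$. From
${\rm tr}(T^aT^bT^bT^a)=16/3$ and ${\rm tr}(T^aT^bT^aT^b)=-2/3$, the colour sum is
\begin{equation}
\sum|\cC|^2=\frac43K,\qquad K=\frac{16}{(1-y^2)^2}-\frac{9}{1-y^2}.
\end{equation}
For two real gluons $\sum|E|^2=32(k_1\cdot k_2)^2$. Averaging over the 256 initial
states and using $\int_{-1}^1K\,d\cos\theta=16/\rho-L/\beta$, we obtain
\begin{equation}
\frac{d\sigma_B}{d\cos\theta}=\frac{\pi\as^2\beta\rho}{96M^2}\,K,\qquad
\sigma_B(M^2)=\frac{\pi\as^2}{6M^2}\Big(\beta-\frac{\rho L}{16}\Big).
\label{eq:born}
\end{equation}
Near threshold $\sigma_B\to7\pi\as^2\beta/192m^2$, which is the full $gg$ cross
section~\cite{NDE}. At large $M$ the singlet fraction of the $gg$ rate tends to
$1/(2L-7/2)$, so it falls only logarithmically.

\subsection{The quark channels at NLO}
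\label{sec:nlo}

We write the hadronic distribution as
\begin{equation}
M^2\frac{d\sigma_S}{dM^2}=\sigma_B(M^2)\left[\cL_{gg}(\tau)+\frac{\as}{\pi}
\sum_{ab}\int_\tau^1\frac{dz}{z}\,\cL_{ab}\Big(\frac\tau z\Big)\,C_{ab}\right]
+{\cal O}(\as^4).
\label{eq:hadr}
\end{equation}
The function $C_{gg}$ is contained in the calculation of Ref.~\cite{BBSU}, and we
do not need its form. In the $\overline{\rm MS}$ scheme, with
$P_{gq}=C_F[1+(1-z)^2]/z$, the other two are
\begin{align}
C_{q\bar q}&=\frac{32}{27}\,z^2(1-z),\label{eq:cqq}\\
C_{qg}&=\frac z2P_{gq}(z)\ln\frac{M^2(1-z)^2}{z\mu_F^2}+\frac{C_F}{2}z^2
-C_F(1-z)(1-\ln z).\label{eq:cqg}
\end{align}
They are exact in $\beta$, and do not depend on it.

To derive them, note that virtual corrections are absent by Sect.~\ref{sec:cp}.
Three of the five real-emission diagrams have a single gluon on the top line and
drop out. The other two are given by Eq.~(\ref{eq:master}) with
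$e_2=gJ/k_2^2$, where $J$ is the current of the light quarks, of momenta $l$ and
$l'$. Summing over the gluon polarization gives
\begin{equation}
\tfrac1{16}\sum_{e_1}\big|[e_1Jk_1k_2]\big|^2
=-(k_1\!\cdot k_2)^2\,J\!\cdot\!J^*-k_2^2\,|J\!\cdot k_1|^2 .
\end{equation}
We insert $\sum J^\mu J^{*\nu}=4(l^\mu l'^\nu+l^\nu l'^\mu-g^{\mu\nu}l\cdot l')$
and the colour factor $1/2$ of the light line. The summed squared amplitude is the
Born one, at the same $M$ and $y$, multiplied by
\begin{equation}
R=g^2\,\frac{(l\cdot k_1)^2+(l'\cdot k_1)^2}{|k_2^2|\,(k_1\cdot k_2)^2}.
\end{equation}
Since $R$ does not depend on the top direction, the integral over that direction
reproduces $\sigma_B$. The rest of the phase space is
$(dM^2/2\pi)\,dt/(8\pi\hat s)$, where $t$ and $u$ are the invariants of the
$2\to2$ process that produces $P$ and a parton. With $N$ initial states,
\begin{equation}
M^2\frac{d\hat\sigma_S}{dM^2}=\sigma_B\,\frac{256}{N}\,\frac{z^2}{16\pi^2}\int R\,dt .
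\end{equation}

For $q\bar q$ we have $N=36$ and $R=g^2(t^2+u^2)/[\hat s(t+u)^2]$, so that
$\int R\,dt=2g^2(1-z)/3$. This gives Eq.~(\ref{eq:cqq}).

For $qg$ we have $N=96$ and $R=g^2(\hat s^2+u^2)/[-t(M^2-t)^2]$. Setting
$t=-\xi\hat s$, the coefficient before subtraction is
\begin{equation}
\frac{C_F}{2}\int_0^{1-z}\frac{d\xi}{\xi}\,F(\xi),\qquad
F(\xi)=\big[1+(1-z-\xi)^2\big]\frac{z^2}{(z+\xi)^2}.
\label{eq:F}
\end{equation}
In $4-2\varepsilon$ dimensions, $F(0)$ becomes $1+(1-z)^2-\varepsilon z^2$ and the
measure acquires the factor $[\hat s\,\xi(1-z-\xi)/\mu_F^2]^{-\varepsilon}$. The
integral of $d\xi/\xi$ is then $-1/\varepsilon+\ln[\hat s(1-z)^2/\mu_F^2]$.
Subtracting the pole leaves the first two terms of Eq.~(\ref{eq:cqg}). The third
follows from
\begin{equation}
\int_0^{1-z}\frac{d\xi}{\xi}\,[F(\xi)-F(0)]=-2(1-z)(1-\ln z).
\end{equation}
As a check, at threshold Eqs.~(\ref{eq:cqq}) and (\ref{eq:cqg}) agree with the
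${}^1S_0$ functions of Refs.~\cite{KM,Petrelli}, as collected in Table~1 and
Eqs.~(9) and (11) of Ref.~\cite{Kiyo}.

\subsection{Uncertainty due to the quark PDFs}
\label{sec:bound}

Let $\hat\beta^2=1-4m^2/\hat s$. Eq.~(\ref{eq:born}) gives
$\sigma_B(z\hat s)\le\pi\as^2\hat\beta/(6z\hat s)$, and hence
\begin{equation}
\hat\sigma_S^{q\bar q}=\frac{\as}{\pi}\frac{32}{27}\int_{1-\hat\beta^2}^1dz\,
z(1-z)\,\sigma_B(z\hat s)\le\frac{8\as^3\hat\beta^5}{81\,\hat s}.
\end{equation}
The Born $q\bar q$ cross section summed over spins is
$\hat\sigma^{q\bar q}_{\rm LO}=4\pi\as^2\hat\beta(3-\hat\beta^2)/27\hat s$~\cite{NDE}.
Since $3-\hat\beta^2\ge2$, at order $\as^3$ we have
\begin{equation}
\hat\sigma_S^{q\bar q}\le\frac{\as}{3\pi}\,\hat\beta^4\,\hat\sigma^{q\bar q}_{\rm LO},
\qquad\text{and so}\qquad
\sigma_S^{q\bar q}\le\frac{\as}{3\pi}\,\sigma^{q\bar q}_{\rm LO}
\simeq0.011\,\sigma^{q\bar q}_{\rm LO}.
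\label{eq:bound}
\end{equation}
The hadronic inequality holds at any collider and for any PDFs.

A bound at fixed $M$ follows if $\cL_{q\bar q}$ does not increase above $\tau$.
Because $\int_0^1C_{q\bar q}\,dz/z=16/81$, the $q\bar q$ term of
Eq.~(\ref{eq:hadr}) relative to the Born term is at most
$(16\as/81\pi)\,\cL_{q\bar q}/\cL_{gg}$. In the spin-summed LO distribution the
same ratio is
$(\hat\sigma^{q\bar q}_{\rm LO}/\hat\sigma^{gg}_{\rm LO})\,\cL_{q\bar q}/\cL_{gg}$.
The luminosities cancel in the comparison, and the projection reduces the
$q\bar q$ admixture by at least the factor
\begin{equation}
\mathcal G=\frac{81\pi}{16\as}\,
\frac{\hat\sigma^{q\bar q}_{\rm LO}}{\hat\sigma^{gg}_{\rm LO}}.
\label{eq:gain}
\end{equation}
Table~\ref{tab:gain} evaluates it with
$\hat\sigma^{gg}_{\rm LO}=(\pi\as^2/3M^2)[(1+\rho+\rho^2/16)L-\beta(7/4+31\rho/16)]$.
The reduction exceeds a factor of 30 at each mass shown.

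\begin{table}[h]
\centering\small
\begin{tabular}{l|c|c|c|c|c}
\hline
$M$ & $2m$ & 0.5 TeV & 1 TeV & 2 TeV & 3 TeV\\
\hline\hline
Singlet fraction of the $gg$ rate & 1 & 0.42 & 0.23 & 0.15 & 0.12\\
$\hat\sigma^{q\bar q}_{\rm LO}/\hat\sigma^{gg}_{\rm LO}$ & 3.05 & 1.00 & 0.44 & 0.27 & 0.22\\
Minimum reduction $\mathcal G$ & 448 & 147 & 64 & 40 & 32\\
Statistical factor, Eq.~(\ref{eq:stat}) & 1.5 & 3.2 & 5.8 & 8.7 & 11\\
\hline
\end{tabular}
\caption{The gain and the cost of the projection. The last row refers to a pure
$gg$ sample.}
\label{tab:gain}
\end{table}

The $qg$ term is not small in the same way. At threshold it amounts to between
$-3\%$ and $-10\%$ of the $gg$ term, depending on the scale~\cite{Kiyo}. Some term
of this kind is present in every observable that depends on the gluon at LO, since
it must cancel the $P_{gq}$ part of the scale dependence of the gluon. Here it
involves only the sum $\Sigma$ of all quark and antiquark densities. It can also be
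absorbed, for all $M$ at once, by the change of scheme
$f_g\to f_g+(\as/\pi)(C_{qg}/z)\otimes\Sigma$ at $\mu_F=M$.

\section{Singlet constraints on the gluon PDF in the presence of new physics}
\label{sec:gluon}

Almost all the new physics of Sect.~\ref{sec:settings} drops out of the LO singlet
rate. The $q\bar q$ channel is empty. In the $gg$ channel, $O_G$ feeds an
$s$-channel gluon and $O_{\varphi G}$ an $s$-channel Higgs boson. These diagrams,
like those with a resonance, have a single vertex on the top line and vanish by
Eq.~(\ref{eq:traces}). This includes the graviton, whose vertex is built from
$\gamma^\mu\Delta^\nu$ and the unit matrix. The amplitudes themselves vanish, so
both the interference and the quadratic terms are absent. Only $\kappa$ remains,
and we treat it exactly at tree level.

\subsection{Extraction of the gluon}

With the covariant derivative $\partial-igA$, the dipole interaction is
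$(\lambda g/2)\,\bar t\sigma^{\mu\nu}G_{\mu\nu}t$, where $\lambda=\kappa/2m$. It
replaces $\sla e_i$ by $\sla e_i+\lambda F_i$, with $F_i=\sla k_i\sla e_i$, and
adds to $\Gamma$ the contact term
$\frac12g^2\lambda\,[\sla e_1,\sla e_2]\,[T^a,T^b]$. We take $e_1$ and $e_2$
transverse to both beams, and write $p=\frac12(1+y)k_1+\frac12(1-y)k_2+p_\perp$
with $p_\perp^2=-p_T^2$. For $\ell=p-k_1$ the Dirac equation gives
\begin{align}
\bar uF_1(\sla\ell+m)&=\bar u\,\big[2mF_1+2(p\cdot e_1)\sla k_1+D_1\sla e_1\big],\nonumber\\
(\sla\ell+m)F_2v&=\big[2mF_2+2(\bar p\cdot e_2)\sla k_2+D_1\sla e_2\big]v .
\end{align}
The traces needed are
\begin{gather}
\cT[F_1\sla e_2]=\cT[\sla e_1F_2]=mE,\qquad \cT[\sla e_1\sla e_2]=yE,\qquad
\cT[\sla k_1F_2]=0,\nonumber\\
(p\cdot e_1)\cT[\sla k_1\sla e_2]+(\bar p\cdot e_2)\cT[\sla e_1\sla k_2]=p_T^2E,
\qquad \cT[F_1F_2]=-D_1E .
\end{gather}
All but the last follow from Eq.~(\ref{eq:traces}). For the last, write
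$F_1F_2=-(M^2/2+\Sigma_k)(e_1\cdot e_2+\Sigma_e)$, where $\Sigma_k$ and $\Sigma_e$
are the antisymmetric parts of $\sla k_1\sla k_2$ and $\sla e_1\sla e_2$. Then
$\cT[\Sigma_k]=0$ and $\cT[\Sigma_e]=yE$, while $\Sigma_k\Sigma_e\propto\gamma_5$
has trace $-M^2E/2$.

Using $p_T^2+m^2=-D_1(1+y)/2$, the numerator of the first diagram has trace
\begin{multline}
E\big[m+\lambda(4m^2+2p_T^2+2yD_1)-\lambda^2mD_1\big]\\
=E\big[m(1+\kappa)-\lambda(1-y)D_1-\lambda^2mD_1\big].
\end{multline}
The second diagram follows from $y\to-y$. In $\cT[\Gamma]$ the terms linear in $y$
add up to $-g^2\lambda yE[T^a,T^b]$ and cancel the contact term. The whole effect
of the dipole on Eq.~(\ref{eq:master}) is therefore
\begin{equation}
\cC\to A\,\cC+B\,\{T^a,T^b\},\qquad A=1+\kappa,\qquad B=\frac{A^2-1}{2\rho}.
\end{equation}
At threshold this changes the rate by a factor $1+4\kappa+\dots$, in agreement with
the spin-summed result of Ref.~\cite{Degrande}. With $w=1-y^2$, the colour sum
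replaces $K$ by $A^2K+14AB/w+7B^2$.

Let $Y$ be the rapidity of the pair and $x_{1,2}=\sqrt\tau\,e^{\pm Y}$. We have
shown that the rescaled distribution
\begin{equation}
\mathcal N(w)=\frac{96M^4w^2}{\pi\as^2\beta\rho}\,
\frac{d\sigma_S}{dM^2\,dY\,d\cos\theta}=n_0+n_1w+n_2w^2
\end{equation}
is a quadratic polynomial in $w$, with coefficients
\begin{equation}
(n_0,n_1,n_2)=x_1f_g(x_1)\,x_2f_g(x_2)\,\big(16A^2,\;14AB-9A^2,\;7B^2\big).
\end{equation}
For $\beta>0$ they are fixed by the distribution at any three values of
$|\cos\theta|$. The ratio $r=B/A$ depends on its shape alone, and $A$ solves
$A^2-2\rho rA-1=0$. For $\kappa>-1$ we take the positive root, and obtain our main
result:
\begin{equation}
\boxed{\;x_1f_g(x_1)\,x_2f_g(x_2)=
\frac{n_0}{16\big(\rho r+\sqrt{1+\rho^2r^2}\,\big)^2},\qquad
r=\frac{9n_0+16n_1}{14\,n_0}.\;}
\label{eq:inv}
\end{equation}
At LO, Eq.~(\ref{eq:inv}) holds for any quark PDFs and for all the new physics of
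Sect.~\ref{sec:settings} at once. At $Y=0$ it gives the gluon directly at
$x=M/\sqrt S$. No Wilson coefficient or resonance parameter has to be fitted, and
no assumption is made about how the resonant contributions vary with $M$.

Since $\kappa$ is a single number, in practice it would be determined once from
all bins. The angular integral of the singlet rate then suffices. A pseudoscalar
resonance, which we have excluded so far, adds an isotropic amplitude. It changes
$n_1$ and $n_2$ but not $n_0$, which is the residue of the double top-exchange pole
at $w=0$, in the spirit of Chew and Low~\cite{ChewLow}. In that case $n_0$ still
gives the product of the two gluon densities, up to the constant $(1+\kappa)^2$.

\subsection{Four-quark operators at NLO}

Four-quark operators reappear once a hard parton is emitted. We now bound their
effect, setting $\kappa=0$. For each flavour and chirality of the light quark, the
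current couples to the top through $\gamma^\mu(c_V+c_A\gamma_5)$, in a colour octet
or a colour singlet. Gluon exchange is included in the octet $c_V$. Let
$\hat\sigma_8$ and $\hat\sigma_1$ be the two spin-summed Born cross sections, with
linear and quadratic terms. Then, for all values of the fourteen coefficients, the
lowest-order singlet rate obeys
\begin{equation}
\hat\sigma_S^{q\bar q}\le\frac{\as}{3\pi}\,\hat\beta^4\,
\big(\hat\sigma_8+2\hat\sigma_1\big).
\label{eq:bsmbound}
\end{equation}

For an octet vector coupling, Eq.~(\ref{eq:master}) and the Born amplitude are
rescaled by the same factor, so Eq.~(\ref{eq:bound}) applies. This is true for any
dependence of $c_V$ on $\hat s$, and in particular for a coloron.

For an octet axial coupling, we replace $\sla e_2$ by $\sla e_2\gamma_5$ in
Eq.~(\ref{eq:two}) and use Eq.~(\ref{eq:axtrace}). The two numerators have traces
$-4m(e_2\cdot W-D_1\,e_1\cdot e_2)$ and $-4m(e_2\cdot W+D_2\,e_1\cdot e_2)$, where
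\begin{equation}
W=(e_1\cdot\Delta)\,k_1-(k_1\cdot\Delta)\,e_1 .
\end{equation}
The terms in $e_1\cdot e_2$ add up to a constant times $[T^a,T^b]\,e_1\cdot e_2$.
Emission from the light line is contracted with $P^\mu$, and by the Dirac equation
it collapses to this same structure. The total must vanish for $e_1\to k_1$, and
$W$ does, so these terms cancel. The axial amplitude is thus
Eq.~(\ref{eq:master}) with $E\to4\,e_2\cdot W$, up to a phase. It is odd in
$\Delta$, whereas $E$ and $K$ are even, so the vector and axial amplitudes do not
interfere after integration over the top direction.

Averaging over the orientation of the beam turns the quark tensor into a multiple
of $-g^{\mu\nu}+k_2^\mu k_2^\nu/\hat s$. With this polarization sum,
\begin{align}
\sum|E/4|^2&=2(k_1\!\cdot k_2)^2,\nonumber\\
\sum|e_2\cdot W|^2&=\beta^2(k_1\!\cdot k_2)^2\,(2\cos^2\theta+z\sin^2\theta).
\end{align}
The axial rate is therefore at most $\hat\beta^2$ times the vector one. The Born
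rate is proportional to
$|c_V|^2(3-\hat\beta^2)/2+|c_A|^2\hat\beta^2\ge|c_V|^2+|c_A|^2\hat\beta^2$, which
proves the octet part of Eq.~(\ref{eq:bsmbound}).

For a colour-singlet current, $\cC$ becomes $2T^a/w$ and the Born colour factor
changes from 4 to 3. Relative to the Born rate this replaces $K$ by $16/w^2$. The
estimate $\beta\rho\int K\,d\cos\theta\le16\beta$ becomes
$16\beta+8\rho L\le32\beta$, where we used $\rho L\le2\beta$. This is the factor
of two in Eq.~(\ref{eq:bsmbound}). The two colour states of the incoming pair do
not interfere, which completes the proof.

At linear order in the coefficients we can give both quark channels exactly.
Colour-singlet currents and axial top currents do not interfere with gluon
exchange, as we have just seen. The two light-quark chiralities enter with equal
weight, so only the vector--vector octet coefficient survives. We normalize it
through $1/k_2^2\to1/k_2^2+\delta/M^2$. Inserting $2\delta k_2^2/M^2$ in the
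integrals of Sect.~\ref{sec:nlo} gives the shifts
\begin{equation}
\Delta C_{q\bar q}=\frac{64}{27}\,\delta\,z(1-z),\qquad
\Delta C_{qg}=-C_F\,\delta\,\big[(1-z)(2+z)+2z\ln z\big].
\label{eq:lin}
\end{equation}
These have opposite signs. Suppose that $\delta$ is flavour universal and that both
luminosities fall at least as fast as $\tau^{-2}$ above the point considered. The
moments $\int_0^1z\,\Delta C\,dz$ are $16\delta/81$ and $-7\delta/27$, so the
relative change of the singlet rate from these channels is at most
\begin{equation}
\frac{\as}{\pi}\,|\delta|\,
\frac{\max\big(\frac{16}{81}\cL_{q\bar q},\,\frac{7}{27}\cL_{qg}\big)}{\cL_{gg}}
\le0.009\,|\delta|\,\frac{\max(\cL_{q\bar q},\cL_{qg})}{\cL_{gg}}.
\end{equation}
The spin-summed rate changes already at LO, by $2\delta$ times its $q\bar q$
fraction. Operator insertions in the NLO $gg$ channel are of the same order in
$\as$ as Eq.~(\ref{eq:lin}), and we have not computed them.

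\subsection{Impact on predictions for BSM particle production}

One application in Ref.~\cite{CMMR} is a graviton produced by gluon fusion. A
narrow colourless resonance $X$ of spin $j$ and gluonic width $\Gamma_{gg}$ has the
LO cross section $\pi^2(2j+1)\Gamma_{gg}\cL_{gg}/8M_X^3$. For $\kappa=0$,
Eqs.~(\ref{eq:born}) and (\ref{eq:hadr}) eliminate the luminosity:
\begin{equation}
\sigma(pp\to X)=\frac{3\pi(2j+1)}{4\as^2}\,\frac{\Gamma_{gg}}{M_X}
\left[\frac{M^2\,d\sigma_S/dM^2}{\beta-\rho L/16}\right]_{M=M_X}.
\end{equation}
For $\kappa\neq0$ one integrates Eq.~(\ref{eq:inv}) over $Y$ instead. No PDF
appears in this relation. If $X$ is a graviton or a scalar, it does not contribute
to the right-hand side at this order, however strongly it couples to top quarks.
The luminosity can thus be measured at the mass of the resonance, with the same
events that are used to search for it.

\section{Measurement of the singlet cross section}
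\label{sec:exp}

The inclusive singlet rate can already be formed from published data at 13~TeV.
Taking $\sigma=829\pm15$~pb from ATLAS~\cite{ATLAS} and $D=-0.237\pm0.011$ from
CMS~\cite{CMS} as uncorrelated, Eq.~(\ref{eq:def}) gives
\begin{equation}
\sigma_S(13~{\rm TeV})=355\pm9~{\rm pb}.
\end{equation}
This precision is better than that of any cross section used in Ref.~\cite{CMMR},
where the best was 4\%. If the Born $q\bar q$ rate is at most 17\% of $\sigma$, the
largest LHC share quoted there, Eq.~(\ref{eq:bound}) limits the $q\bar q$ part of
$\sigma_S$ to less than 0.5\%.

The projection has a statistical cost. If $f$ is the singlet fraction of a sample,
the weight in Eq.~(\ref{eq:def}) has mean $f$ and mean square $(13+4f)/8$. This
follows from $\langle\cos^2\varphi\rangle=1/3$ and $D=(1-4f)/3$. For $N_{\rm ev}$
dilepton events and an ideal detector,
\begin{equation}
\frac{\delta\sigma_S}{\sigma_S}=\frac{1}{\sqrt{N_{\rm ev}}}\,
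\frac1f\sqrt{\frac{13+4f}{8}} .
\label{eq:stat}
\end{equation}
The factor multiplying $1/\sqrt{N_{\rm ev}}$ is listed in Table~\ref{tab:gain}.
Extracting $\kappa$ from the same events would increase it. At large $M$ the factor
$1/w^2$ in $K$ also concentrates singlet pairs at $p_T\sim m$ and large rapidity
separation, so forward acceptance matters.

\section{Summary and outlook}

We have shown that spin-singlet top pairs determine the gluon PDF at LO without
the two inputs on which Ref.~\cite{CMMR} and its successors rely: the quark PDFs,
and either the Standard Model or a fitted model of new physics.
Eq.~(\ref{eq:inv}) gives the gluon for arbitrary values of the seventeen
dimension-six coefficients and in the presence of scalar, vector or graviton
resonances. The class includes the coloron that biases the fit of
Ref.~\cite{Cole}.

Beyond LO, the process $q\bar q\to t\bar t$ never contributes. Hard radiation
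restores at most $\as/3\pi$ of the Born $q\bar q$ rate in QCD, and at most twice
that fraction with arbitrary four-quark operators. The only other quark dependence
at NLO is the universal function in Eq.~(\ref{eq:cqg}).

We have not carried out a PDF fit, and we do not claim a smaller numerical gluon
uncertainty than current global analyses obtain under their assumptions. The
improvement is that fewer assumptions are needed. Quantifying it in a fit will
require measurements of $\sigma_S$ in bins of $M$ and $Y$, together with the
one-loop operator insertions in the $gg$ channel.

\end{document}
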